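\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{example}{\begin{mdframed}\textbf{Example.} }{\end{mdframed}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}

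\begin{document}

\title{From root heights to the test ideals of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an irreducible crystallographic root system with Weyl group $W$ and Coxeter number $h$, and let $\delta$ be its discriminant, viewed as a function on $V/W$. We determine all test ideals and all $F$-jumping numbers of $\delta$ in every characteristic $p>h^2$. The test ideals are the reductions of the multiplier ideals. The $F$-jumping numbers in $(0,1]$ are the numbers $\frac12+\gamma_d$, where $d\geq2$ runs over the divisors of the degrees of $W$ and $\gamma_d$ is computed from $d$ and $p$ by repeated division with remainder.

In characteristic zero we show that the jumping numbers are the corresponding numbers $\frac12+\frac1d$. This proves the comparison conjecture of Musta\c{t}\u{a} and Srinivas for all Weyl group discriminants, and answers for them the question of Musta\c{t}\u{a}, Takagi and Watanabe on how $F$-thresholds depend on $p$.
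\end{abstract}

\maketitle

\section{Introduction}
In this article we compute the \emph{test ideals} and the \emph{$F$-jumping numbers} of the discriminant of a Weyl group. In type $A_n$ this is the classical discriminant of a polynomial of degree $n+1$ in one variable. A single formula covers all irreducible crystallographic root systems, including the exceptional ones.

\subsection{Multiplier ideals and test ideals}
A polynomial $f$ with rational coefficients has a decreasing family of \emph{multiplier ideals} $\cJ(f^\lambda)$, indexed by $\lambda\geq0$. The values of $\lambda$ at which this family drops are the \emph{jumping numbers} of $f$. The reduction of $f$ modulo a prime $p$ has a family of test ideals $\tau(f^\lambda)$, defined through the Frobenius map, which drops at the $F$-jumping numbers. The smallest of these is the \emph{$F$-pure threshold} $\fpt(f)$ \cite{TW04}. For fixed $\lambda$ and large $p$, Hara and Yoshida proved that the test ideal is the reduction of the multiplier ideal \cite{HY03}. For fixed $p$ the two families usually differ, and this leads to two problems.

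Musta\c{t}\u{a}, Takagi and Watanabe found examples in which the $F$-pure threshold is a rational function of $p$ on each residue class modulo a fixed integer. They observed that this fails for the cone over an elliptic curve without complex multiplication, and asked when it holds \cite[Introduction and Section 3]{MTW05}. Musta\c{t}\u{a} and Srinivas conjectured that there are always infinitely many primes for which the two families agree for all $\lambda$ at once, and showed that this would follow from the weak ordinarity conjecture \cite[Conjecture 1.2]{MS11}.

Both problems are open in general. Explicit results exist for monomial ideals \cite{HY03}, diagonal hypersurfaces \cite{Her15}, cones over Calabi--Yau hypersurfaces \cite{BS15} and generic determinantal ideals \cite{HV16}. Shibuta recently proved the conjecture for polynomials whose support is affinely independent \cite{Shi26}.

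\subsection{Beyond rank two}
Let $W$ be an irreducible Weyl group acting on $V$, with degrees $d_1\leq\dots\leq d_n=h$. Let $\Delta$ be the product of the positive roots. The \emph{discriminant} $\delta=\Delta^2$ is a function on the affine space $V/W$. In rank two it defines the curve $y^2=x^h$, which is a diagonal hypersurface. In higher rank its singularities are not isolated, and we know of no earlier determination of its test ideals. We solve both problems above for $\delta$ in every rank.

\subsection{Characteristic zero}
Opdam computed the Bernstein--Sato polynomial of $\delta$ \cite{Opd89}. By \cite{ELSV04} it follows that every jumping number in $(0,1]$ has the form $\frac12+\frac{j}{d_i}$. We show in Theorem \ref{charzero} that only the unit fractions occur: the jumping numbers of $\delta$ in $(0,1]$ are exactly
\[\tfrac12+\tfrac1d,\qquad\text{where $d\geq2$ divides one of }d_1,\dots,d_n.\]

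\subsection{Positive characteristic}
Let $p>h$. For $2\leq d\leq h$, write $p=md+r$ with $0<r<d$ and define
\[\gamma_d=\frac1d\quad\text{if }r=1,\qquad\qquad\gamma_d=\frac{m+\gamma_{\lceil d/r\rceil}}{p}\quad\text{if }r>1.\]
Our main result is Theorem \ref{main}. It says that for $p>h^2$ the test ideals of $\delta$ are the reductions of its multiplier ideals, and that the jump at $\frac12+\frac1d$ moves to $\frac12+\gamma_d$. So every $F$-jumping number is a polynomial in $1/p$ on each residue class modulo $h!$. A prime $p>h$ makes the two families agree for all exponents if and only if $p\equiv1$ modulo every degree (Corollary \ref{comparison}).

\subsection{The method}
The proof is built on the product $\Delta_b$ of the positive roots whose height is divisible by $b$. We evaluate the norm of $\Delta_b$ for the Dunkl pairing by counting poles of the Macdonald--Mehta integral, a technique used by Etingof \cite{Eti10,Eti12}. For $b=1$ the result is Opdam's formula \cite{Opd89}. In type $A$ the weights that appear are those of the Baker--Forrester identities \cite{BF98,KNPV15}.

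Modulo $p$ this norm controls one application of the Cartier operator. That step refines the link between $F$-thresholds and Bernstein--Sato polynomials found in \cite{MTW05}. At exponents with denominator $p$ we use the theorem of Deligne and Illusie, following an idea of Hara \cite{Har98} and of Mehta and Srinivas \cite{MeS97}. We make no case distinctions before Section \ref{exc}, although some of the theorems we quote were proved using the classification.

\subsection{Structure of the article}
Sections \ref{back} and \ref{dunkl} recall what we need about discriminants and Dunkl operators. Section \ref{heights} studies $\Delta_b$, and Section \ref{zero} uses it to find the jumping numbers in characteristic zero. Section \ref{modp} analyses a single application of the Cartier operator. Section \ref{Fjump} iterates this and proves the main theorem. Section \ref{exc} treats the smaller primes for the $F$-pure thresholds of the exceptional types.

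\section{Root systems and their discriminants}\label{back}
Let $\Phi$ be an irreducible reduced crystallographic root system of rank $n$ in a Euclidean space $V$, scaled so that its shortest roots have squared length $2$. We view roots as linear functions on $V$. Fix positive roots $\Phi^+$ and put $N=|\Phi^+|$. The Weyl group $W$ has degrees $2=d_1\leq\dots\leq d_n=h$ and exponents $e_i=d_i-1$. We have $|W|=\prod_id_i$ and $N=\sum_ie_i$. For $t\geq1$, the number of roots of height $t$ is the number of $i$ with $e_i\geq t$. These facts can be found in \cite[Chapter 3]{Hum90}.

\subsection{Invariants}
Throughout, $p$ is a prime with $p>h$, and $K$ is one of $\Q$, $\C$, $\Zp$, $\Fp$. Let $Q$ be the root lattice, let $S_K$ be the symmetric algebra of $Q\otimes K$, and let $R_K=S_K^W$. We drop the subscript when $K$ is clear, and also write $V$ for $\operatorname{Spec}S$. Both $|W|$ and the Gram determinant of $Q$ are units in $K$. So we have the averaging operator $\av=|W|^{-1}\sum_{w\in W}w$. Put
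\[\Delta=\prod_{\alpha\in\Phi^+}\alpha\in S,\qquad\delta=\Delta^2\in R.\]
If $K$ is a field, then $R$ is a polynomial ring on generators of degrees $d_1,\dots,d_n$, whose Jacobian is a nonzero multiple of $\Delta$. The anti-invariant polynomials are the elements of $\Delta R$. The analogous statements hold for reflection subgroups of $W$.

\begin{example}
In type $A_n$ we have $\Delta=\prod_{i<j}(x_i-x_j)$ on the hyperplane $x_1+\dots+x_{n+1}=0$. The degrees are $2,3,\dots,n+1$. The generators of $R$ are the coefficients of $\prod_i(z-x_i)$, and $\delta$ is the discriminant of this polynomial.
\end{example}

\subsection{Flats and the wonderful model}
A \emph{flat} is an intersection $Y\neq V$ of root hyperplanes. Let $\Phi_Y$ be the set of roots vanishing on $Y$, let $N_Y=|\Phi_Y\cap\Phi^+|$, and let $n_Y$ be the codimension of $Y$. For $f\in S$, let $\ord_Yf$ be the largest $a$ such that $f$ lies in the $a$-th power of the ideal generated by $\Phi_Y$. The common zero set of a set of roots is the fixed space of a group of order prime to $p$. So a set of roots has the same rank over $\Fp$ as over $\Q$, and the flats do not depend on $K$.

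Let $\pi:X\to V$ be the \emph{wonderful model} of De Concini and Procesi \cite{DCP95}, obtained by blowing up the strict transforms of all flats in order of increasing dimension. It is smooth over $K$. The preimage of the root hyperplanes is a simple normal crossing divisor $E=\sum_YE_Y$, and the order of $f\in S$ along $E_Y$ is $\ord_Yf$. The volume form $dx$ of $V$ vanishes to order $n_Y-1$ along $E_Y$, and the divisor of $\Delta$ is $G=\sum_YN_YE_Y$. Moreover $X$ is covered by charts with coordinates
\begin{equation}\label{charts}
u_1=\beta_1/\beta_2,\quad\dots,\quad u_{n-1}=\beta_{n-1}/\beta_n,\quad u_n=\beta_n,
\end{equation}
where the $\beta_i$ are roots, and in such a chart $E$ is given by $u_1\cdots u_n=0$.

\subsection{Multiplier ideals}
For real $c\geq0$ define ideals of $R$ by
\begin{align*}
J(c)&=\{f\in R:\ord_Yf+n_Y>2cN_Y\text{ for all flats }Y\},\\
J^-(c)&=\{f\in R:\ord_Yf+n_Y\geq2cN_Y\text{ for all flats }Y\}.
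\end{align*}
Then $J(0)=R$. For $c>0$ and small $\epsilon>0$ we have $J^-(c)=J(c-\epsilon)$ and $J(c)=J(c+\epsilon)$. Also $J(\frac12)=\delta R$, because an invariant has even order along each root hyperplane.

The sections of $\omega_X(-\lfloor2cG\rfloor)$ are the forms $f\,dx$ with $f\in S$ satisfying the strict inequalities above. Over $\C$ these $f$ form the multiplier ideal $\cJ(\Delta^{2c})$, as in Musta\c{t}\u{a}'s formula for arrangements \cite{Mus06}. The ramification divisor of $V\to V/W$ is the divisor of $\Delta$. So the transformation rule for finite maps \cite[Theorem 9.5.42]{Laz04} gives
\begin{equation}\label{mult}
\cJ(\delta^{\frac12+c})=\cJ(\Delta^{2c})\cap R_\C=J_\C(c).
\end{equation}

\subsection{Test ideals}
Let $K=\Fp$. The \emph{Cartier operator} $C:S\to S$ is the $\Fp$-linear map that sends a monomial $\prod x_i^{a_i}$ to $\prod x_i^{(a_i+1)/p-1}$ if all these exponents are integers, and to $0$ otherwise. It is the usual Cartier operator on the forms $f\,dx$. Hence it does not depend on the linear coordinates $x_i$, it commutes with $W$, and it kills partial derivatives. The test ideal of $f\in S$ is
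\[\tau(f^\lambda)=C^\ell\big(f^{\lceil\lambda p^\ell\rceil}S\big)\qquad\text{for }\ell\gg0,\]
and test ideals in the polynomial ring $R$ are defined in the same way \cite{BMS08}.

Write $\tau_c=\tau(\delta^{\frac12+c})\subseteq R$ for $c\geq0$. By the Main Theorem of Schwede and Tucker \cite{ST14}, the trace map of a finite separable cover sends the test ideal of the pulled back divisor minus the ramification divisor onto the test ideal downstairs. In our case this reads
\begin{equation}\label{test}
\tau_c=\av\big(\tau(\Delta^{2c})\big)=\tau(\Delta^{2c})^W.
\end{equation}
In particular $\tau_0=R$. Both families of ideals are multiplied by $\delta$ when the exponent of $\delta$ increases by $1$. So it suffices to understand them for $0\leq c\leq\frac12$.

\begin{lemma}\label{basic}
For an integer $m\geq0$ and a real number $c\geq0$ we have
\[\tau_{(m+c)/p}=C(\delta^m\tau_c),\qquad C\big(\delta^mJ(c)\big)\subseteq J\big((m+c)/p\big),\qquad\tau_c\subseteq J(c).\]
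\end{lemma}
\begin{proof}
Since $C(u^pv)=uC(v)$, the definition gives $\tau(\Delta^{2(m+c)/p})=C(\delta^m\tau(\Delta^{2c}))$. Averaging gives the first claim. In coordinates in which $Y$ is a coordinate subspace we see that
\[\ord_YC(u)+n_Y\geq(\ord_Yu+n_Y)/p.\]
This gives the second claim. Applying it $\ell$ times to a multiple of $\Delta^{\lceil2cp^\ell\rceil}$ gives the third.
\end{proof}

\section{Dunkl operators}\label{dunkl}
In this section the root system may be reducible. For a parameter $k$ and $\xi\in Q\otimes K$, the \emph{Dunkl operator} on $S$ is
\[T_\xi=\partial_\xi+k\sum_{\alpha\in\Phi^+}\langle\alpha,\xi\rangle\,\frac{1-s_\alpha}{\alpha}.\]
These operators commute and satisfy $wT_\xi w^{-1}=T_{w\xi}$ \cite{Dun89}. So $u(T)$ is defined for every $u\in S$. For $\xi\in Q$ they are defined over $\Z[k]$.

\subsection{Integration by parts}
The following identities are standard.
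\begin{lemma}\label{parts}
Let $K$ be a field. For $u,v\in S$ we have
\begin{align}
\av(T_\xi u)&=\av\big(\partial_\xi u+2k\,u\,\partial_\xi\Delta/\Delta\big),\label{parts1}\\
\av\big(T_\xi(uv)\big)&=\av(u\,T_\xi v+v\,T_\xi u).\label{parts2}
\end{align}
\end{lemma}
\begin{proof}
The differences between the expressions being averaged are
\[-k\sum_{\alpha\in\Phi^+}\langle\alpha,\xi\rangle\frac{u+s_\alpha u}{\alpha}\qquad\text{and}\qquad-k\sum_{\alpha\in\Phi^+}\langle\alpha,\xi\rangle\frac{(u-s_\alpha u)(v-s_\alpha v)}{\alpha}.\]
In both sums the term indexed by $\alpha$ changes sign under $s_\alpha$, so its average is zero.
\end{proof}

\subsection{Gaussian integrals}
Let $K=\C$, and let $L=\sum_iT_{\xi_i}^2$ for an orthonormal basis $(\xi_i)$. On invariants $L$ acts as $\sum_i\partial_{\xi_i}^2+2k\sum_{\alpha\in\Phi^+}\alpha^{-1}\partial_\alpha$. The operators $\frac12|x|^2$ and $-\frac12L$ generate a copy of $\mathfrak{sl}_2$, in which a homogeneous polynomial of degree $j$ has weight $j+\frac n2+kN$ \cite{Hec91}.

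Let $d\mu_k=|\Delta|^{2k}e^{-|x|^2/2}dx$ on the real space $V$. For $k\geq0$ the \emph{Macdonald--Mehta integral} is
\begin{equation}\label{mehta}
M(k):=\int d\mu_k=(2\pi)^{n/2}\prod_{\alpha\in\Phi^+}\Big(\frac{|\alpha|^2}{2}\Big)^k\prod_{i=1}^n\frac{\Gamma(1+d_ik)}{\Gamma(1+k)},
\end{equation}
see \cite{Opd89} and \cite[Theorem 3.1]{Eti10}. With $[u,v]_k=(u(T)v)(0)$ we have, by \cite[Theorem 3.10]{Dun91},
\begin{equation}\label{gauss}
\int uv\,d\mu_k=M(k)\,[e^{L/2}u,e^{L/2}v]_k.
\end{equation}

\begin{lemma}\label{zeros}
Let $0<c\leq1$ and let $f\in J_\C^-(c)$ be homogeneous. Then $\int f\,d\mu_k$ converges and is holomorphic for $\operatorname{Re}k>-c$. If it equals $M(k)P(k)$ for $k\geq0$, where $P$ is a polynomial, then $P$ is divisible by
\[\prod_{i=1}^n\ \prod_{1\leq j<cd_i}(d_ik+j).\]
\end{lemma}
\begin{proof}
In a chart of $X(\R)$ the density $|f|\,|\Delta|^{2\operatorname{Re}k}dx$ is locally bounded by a product of powers of the coordinates. The exponent belonging to $E_Y$ is $\ord_Yf+n_Y-1+2N_Y\operatorname{Re}k$, which exceeds $-1$ if $\operatorname{Re}k>-c$. So the density is locally integrable on $V$, locally uniformly in $k$. By homogeneity the Gaussian factor ensures convergence at infinity.

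Thus $M(k)P(k)$ has no poles with $\operatorname{Re}k>-c$. In this half-plane $1/\Gamma(1+k)$ has no zeros, and $\Gamma(1+d_ik)$ has no zeros and has simple poles at $-j/d_i$ for $1\leq j<cd_i$. These poles must be cancelled by $P$.
\end{proof}

\section{The roots of height divisible by $b$}\label{heights}
For an integer $b\geq1$, let $\Phi(b)$ be the set of roots whose height is divisible by $b$. It is a root subsystem. Let $W(b)$ be its Weyl group and let $\Delta_b$ be the product of its positive roots. The distribution of heights gives
\begin{equation}\label{deg}
\deg\Delta_b=\sum_{i=1}^n\lfloor e_i/b\rfloor.
\end{equation}

\begin{example}
In type $A_n$ we have $\Delta_b=\prod(x_i-x_j)$, over all $i<j$ with $i\equiv j\pmod b$. This is a product of $b$ Vandermonde determinants whose sizes differ by at most one.
\end{example}

\subsection{Orders of vanishing}
We use an inequality of Reeder \cite[Theorem 1]{Ree21}. If $\theta$ is an inner automorphism of order $t$ of a complex simple Lie algebra $\mathfrak g$, then $\dim\mathfrak g^\theta$ is at least the number of roots of $\mathfrak g$ divided by $t$.

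\begin{lemma}\label{member}
Over any field $K$ as above we have $\av(\Delta_bS)\subseteq J^-(1/b)$.
\end{lemma}
\begin{proof}
Let $Y$ be a flat and consider the semisimple Lie algebra with root system $\Phi_Y$. Multiplying the root space of $\alpha$ by $e^{2\pi i\hgt(\alpha)/b}$ defines an inner automorphism of order dividing $b$. Its fixed subalgebra has dimension $n_Y+|\Phi_Y\cap\Phi(b)|=n_Y+\ord_Y\Delta_b^2$. Adding Reeder's inequality over the simple factors gives
\[\ord_Y\Delta_b^2+n_Y\geq2N_Y/b.\]
Since $W$ permutes the flats, $\av(\Delta_b^2S)\subseteq J^-(1/b)$.

For $u\in S$, let $u^-$ be its projection to the anti-invariants of $W(b)$. Then $\av(\Delta_bu)=\av(\Delta_bu^-)$, and $\Delta_b$ divides $u^-$. So $\av(\Delta_bS)=\av(\Delta_b^2S)$.
\end{proof}

\subsection{The norm of $\Delta_b$}
\begin{theorem}\label{norm}
There is a rational number $\kappa_b>0$, which is a unit in $\Zp$ for every $p>h$, such that
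\[\Delta_b(T)\,\Delta_b=\kappa_b\prod_{i=1}^n\prod_{j=1}^{\lfloor e_i/b\rfloor}(d_ik+j).\]
Consequently, for $\operatorname{Re}k>-1/b$ the integral $\int\Delta_b^2\,d\mu_k$ is the product of a nowhere vanishing entire function and
\begin{equation}\label{bf}
\prod_{i=1}^n\frac{\Gamma(1+\lfloor e_i/b\rfloor+d_ik)}{\Gamma(1+k)}.
\end{equation}
\end{theorem}
\begin{proof}
The polynomial $L\Delta_b$ is anti-invariant under $W(b)$ and has smaller degree than $\Delta_b$, so it is zero. Put $P(k)=\Delta_b(T)\Delta_b$. By \eqref{gauss},
\[\int\av(\Delta_b^2)\,d\mu_k=\int\Delta_b^2\,d\mu_k=M(k)P(k).\]
The inequality $j<d_i/b$ is equivalent to $j\leq\lfloor e_i/b\rfloor$. So by Lemmas \ref{member} and \ref{zeros} the stated product divides $P$. Each Dunkl operator has degree one in $k$, so $\deg P\leq\deg\Delta_b$. By \eqref{deg} the quotient is a constant $\kappa_b$.

To find it, set $k=0$. Then $P(0)=(2\pi)^{-n/2}\int\Delta_b^2\,d\mu_0$, which is given by \eqref{mehta} for $\Phi(b)$ with parameter $1$. Hence
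\[\kappa_b\prod_i\lfloor e_i/b\rfloor!=\prod_{\alpha\in\Phi(b)\cap\Phi^+}\frac{|\alpha|^2}{2}\ \prod_jd_j'!\,,\]
where the $d_j'$ are the degrees of $W(b)$. The height of a positive root in $\Phi(b)$ is at most its height in $\Phi$, so $d_j'\leq h$. Also $|\alpha|^2/2$ is a positive integer not exceeding $h$. Thus $\kappa_b$ involves only primes up to $h$. Formula \eqref{bf} follows from \eqref{mehta}.
\end{proof}

\section{The jumping numbers in characteristic zero}\label{zero}
In this section $K=\C$. We need the following theorem of Varagnolo and Vasserot \cite{VV09}; see also \cite[Corollary 3.3 and the Appendix]{Eti12}. Let $k=-a/d$ with $a\geq1$ and $d\geq2$ coprime. If $S$ has a proper ideal of finite codimension that is stable under $W$ and all $T_\xi$, then $W$ contains a regular element of order $d$ without eigenvalue $1$.

By Springer \cite[Theorem 4.2]{Spr74}, the eigenvalues of such an element are $\zeta^{-e_1},\dots,\zeta^{-e_n}$ for a primitive $d$-th root of unity $\zeta$. Its characteristic polynomial is rational. Therefore
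\begin{equation}\label{elliptic}
\parbox{0.8\textwidth}{no exponent is divisible by $d$, and the multiset of exponents modulo $d$ is stable under multiplication by $(\Z/d\Z)^\times$.}
\end{equation}

\subsection{Jumps at the origin}
\begin{proposition}\label{origin}
Let $\Phi$ be a possibly reducible root system spanning $V$, and let $0<c<1$. Let $f\neq0$ be an invariant that is homogeneous of degree $D=2cN-n$. Suppose that $\ord_Yf+n_Y>2cN_Y$ for all flats $Y\neq\{0\}$. Then $c=1/d$, where $d$ divides a degree of $W$.
\end{proposition}
\begin{proof}
In the first two steps the Dunkl operators have parameter $k=-c$.

\emph{Step 1: $f\notin\sum_\xi T_\xi S$.} Suppose that $f=\sum_iT_{\xi_i}u_i$, with $u_i$ homogeneous of degree $D+1$. Let $\theta$ be the average of the vector field $\sum_iu_i\partial_{\xi_i}$. By \eqref{parts1} we have $f=\dv\theta-2c\,\theta(\Delta)/\Delta$. For $\eta=\iota_\theta dx$ this says
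\[f\,dx=d\eta-2c\,\frac{d\Delta}{\Delta}\wedge\eta.\]
Let $\iota$ be contraction with the Euler field. The form $\eta$ has weight $D+n=2cN$, so Cartan's formula gives
\[\iota(f\,dx)=-d\iota\eta+2c\,\frac{d\Delta}{\Delta}\wedge\iota\eta.\]
Hence the restriction $\omega$ of $\iota(f\,dx)$ to the smooth variety $Z=\{\Delta=1\}$ is exact. It is a nonzero holomorphic form of top degree, because the Euler field is transverse to $Z$.

The variety $Z$ is a finite unramified cover of the complement of the root hyperplanes in $\mathbb P(V)$. The density $|\omega|^2$ is pulled back from the scale-invariant density $|f|^2|\Delta|^{-4c}|\iota\,dx|^2$. The compact divisor $E_{\{0\}}\subseteq X$ resolves the projective arrangement. On it, this density is locally bounded by a product of powers of the absolute values of the coordinates, with exponents
\[2(\ord_Yf+n_Y-1-2cN_Y)>-2.\]
So $\omega$ is square integrable, and therefore extends holomorphically to a smooth projective compactification of $Z$ with normal crossing boundary. Global logarithmic forms on such a compactification inject into the cohomology of $Z$ \cite[3.2.13 and 3.2.14]{Del71}. This contradicts the exactness of $\omega$.

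\emph{Step 2: $D$ is even and $L^{D/2}f\neq0$.} By Step 1 there is a $W$-invariant linear functional $\phi$ on $S$, supported in degree $D$, that kills $\sum_\xi T_\xi S$ and has $\phi(f)\neq0$. Let
\[\mathfrak a=\{u\in S:\phi(uS)=0\}.\]
This is a graded $W$-stable ideal. It contains everything of degree above $D$, but not $f$. By \eqref{parts2} we have $\phi(v\,T_\xi u)=-\phi(u\,T_\xi v)$, so $\mathfrak a$ is stable under all $T_\xi$.

Thus $S/\mathfrak a$ is a finite-dimensional $\mathfrak{sl}_2$-module in which degree $j$ has weight $j+\frac n2-cN=j-\frac D2$. It follows that $D$ is even and that $L^{D/2}$ maps its part of degree $D$ bijectively to its part of degree $0$.

\emph{Step 3: an upper bound.} Now let $k$ vary. By \eqref{gauss} we have $\int f\,d\mu_k=M(k)P(k)$ with $P(k)=(e^{L/2}f)(0)$. This polynomial has degree at most $D/2$, and $P(-c)\neq0$ by Step 2. Since $f\in J^-(c)$, Lemma \ref{zeros} gives
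\begin{equation}\label{count}
\#\{(i,j):1\leq j<cd_i\}\leq D/2.
\end{equation}

\emph{Step 4: a lower bound.} Write $c=a/d$ in lowest terms. Intersecting $\mathfrak a$ with the polynomial ring of an irreducible component of $\Phi$ shows that \eqref{elliptic} holds for each component, and hence for $\Phi$. So the fractional parts of the $ce_i$ are nonzero and are symmetric about $\frac12$. Therefore
\[\sum_i\lfloor ce_i\rfloor=cN-\frac n2=\frac D2.\]
All pairs $(i,j)$ with $1\leq j\leq\lfloor ce_i\rfloor$ are counted in \eqref{count}, so no other pair is.

Since $1$ is an exponent, \eqref{elliptic} provides an $i$ with $ae_i\equiv-1\pmod d$. If $a>1$, then $j=(ae_i+1)/d$ satisfies $ce_i<j<cd_i$, which is such another pair. Hence $a=1$, and $d$ divides $e_i+1=d_i$.
\end{proof}

\subsection{All jumps}
\begin{theorem}\label{charzero}
Let $0<c<1$. Then $J_\C(c)\neq J_\C^-(c)$ if and only if $c=1/d$ for a divisor $d$ of a degree of $W$. In particular, the jumping numbers of $\delta$ in $(0,1]$ are the numbers $\frac12+\frac1d$, where $d\geq2$ divides a degree of $W$.
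\end{theorem}
\begin{proof}
Suppose that $f\in J^-(c)\setminus J(c)$. Choose a flat $Y$, maximal under inclusion, with $\ord_Yf+n_Y=2cN_Y$. For generic $y\in Y$, the lowest homogeneous part $\bar f$ of the polynomial $z\mapsto f(y+z)$ on $Y^\perp$ has degree $\ord_Yf$. It is invariant under the Weyl group $W_Y$ of $\Phi_Y$.

The nonzero flats of $\Phi_Y$ in $Y^\perp$ are the spaces $Y'\cap Y^\perp$ for flats $Y'\supsetneq Y$. Along these $\bar f$ has order at least $\ord_{Y'}f$. So Proposition \ref{origin} applies to $\Phi_Y$ and $\bar f$. It shows that $c=1/d$, where $d$ divides a degree of $W_Y$. The Poincar\'e polynomial of $W_Y$ divides that of $W$, so $d$ also divides a degree of $W$.

Conversely, suppose that $d\geq2$ divides $d_i$. By Lemma \ref{member} the invariant $\av(\Delta_d^2)$ lies in $J^-(1/d)$. If it lay in $J(1/d)$, then by Lemma \ref{zeros} its integral would be holomorphic at $k=-1/d$. But $1+\lfloor e_i/d\rfloor=d_i/d$, so \eqref{bf} has a pole there. The last claim follows from \eqref{mult}.
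\end{proof}

\begin{example}
In type $A_n$, for $2\leq d\leq n+1$, the ideal $J_\C(1/d)$ is the radical ideal of the set of polynomials with a root of multiplicity at least $d$. Indeed, the condition at the flat $x_1=\dots=x_d$ says that $f$ vanishes there. Conversely, by a theorem of Li and Li \cite{LL81}, the ideal of the union of all such flats is generated by the $W$-images of $\Delta_{d-1}$. Its invariants lie in $J^-(1/(d-1))\subseteq J(1/d)$ by Lemma \ref{member}.
\end{example}

\section{One application of the Cartier operator}\label{modp}
From now on $K=\Fp$ unless stated otherwise. We have $p>h>n$, and the pair $(X,E)$ lifts to $\Zp$.

\subsection{The ideals $J(c)$ modulo $p$}
We use Hara's form of Kawamata--Viehweg vanishing \cite[Corollary 3.8]{Har98}. Let $X$ be smooth of dimension less than $p$ and projective over an affine scheme, and let $E$ be a simple normal crossing divisor such that $(X,E)$ lifts modulo $p^2$. Then $H^j(X,\omega_X(\lceil A\rceil))=0$ for $j>0$ and every ample $\Q$-divisor $A$ whose fractional part is supported on $E$.

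\begin{lemma}\label{reduction}
The ideal $J_{\Fp}(c)$ is the reduction modulo $p$ of $J_\Q(c)\cap R_{\Zp}$. Hence for $0<c<1$ we have $J_{\Fp}(c)\neq J^-_{\Fp}(c)$ if and only if $c=1/d$ for a divisor $d$ of a degree of $W$.
\end{lemma}
\begin{proof}
We may assume that $c$ is rational. Let $\mathcal F=\omega_X(-\lfloor2cG\rfloor)$ over $\Zp$, and let $\mathcal F_p$ be its reduction. As $\pi$ is a sequence of blow-ups with smooth centres, there is an effective divisor $E'$ supported on $E$ with $-E'$ ample. The divisor $G$ is principal. So $A=-2cG-\epsilon E'$ is ample, and $\lceil A\rceil=-\lfloor2cG\rfloor$ for small rational $\epsilon>0$. Thus $H^1(\mathcal F_p)=0$.

It follows that multiplication by $p$ is surjective on $H^1(\mathcal F)$. This is a finitely generated graded $S_{\Zp}$-module, so it vanishes by Nakayama's lemma, applied in each degree. Hence $H^0(\mathcal F)\to H^0(\mathcal F_p)$ is surjective, and it remains so on taking averages.

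The powers of the ideals of the flats are saturated over $\Zp$, so $J_{\Zp}(c)=J_\Q(c)\cap R_{\Zp}$. This proves the first claim. It also shows that $J_{\Fp}(c)$ and $J_\C(c)$ have the same Hilbert series, so the second claim follows from Theorem \ref{charzero}.
\end{proof}

\subsection{Exponents with denominator $p$}
Let $\Der$ be the module of derivations $\theta$ of $S$ such that $\alpha$ divides $\theta(\alpha)$ for all roots $\alpha$. It is closed under brackets. It contains the gradients of the generators of $R$, whose determinant is a nonzero multiple of $\Delta$. By Saito's criterion \cite[Theorem 4.19]{OT92} they form a basis.

Let $\cL$ be the dual module, viewed as a module of rational $1$-forms. It is free and contains all $d\alpha/\alpha$. Its exterior algebra is stable under the exterior derivative, and $\bigwedge^n\cL=\Delta^{-1}S\,dx$.

\begin{theorem}\label{firstdigit}
For every integer $m\geq1$ we have $C(\delta^mR)=J(m/p)$.
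\end{theorem}
\begin{proof}
One inclusion is in Lemma \ref{basic}. For the other, let $f\in J(m/p)$ and put $B=\lfloor2mG/p\rfloor$. Then $f\,dx$ is a global section of $\Omega_X^n(\log E)(-E-B)$.

Let $F$ be the Frobenius map of $X$. Since $\dim X<p$ and $(X,E)$ lifts, Deligne and Illusie \cite[4.2]{DI87} give an isomorphism
\[\bigoplus_i\Omega_X^i(\log E)[-i]\longrightarrow F_*\Omega_X^\bullet(\log E)\]
in the derived category of $\cO_X$-modules, which induces the inverse Cartier operator on cohomology sheaves. Tensor it with $\cO_X(-E-B)$. Then $f\,dx$ gives a class
\[\sigma\in\mathbb H^n\big(X,\ \Omega_X^\bullet(\log E)(-pE-pB)\big).\]
On the affine variety $U=X\setminus E$ the class $\sigma$ is represented by an $n$-form, and the Cartier operator sends every such representative to $f\,dx$.

Let $\cM^i$ be the sheaf of rational $i$-forms generated over $\cO_X$ by $\Delta^{2m}\bigwedge^i\cL$. In a chart \eqref{charts} the sheaf $\Omega^1_X(\log E)$ has the basis $du_i/u_i$, and these forms lie in $\cL$. So $\Omega_X^1(\log E)\subseteq\cO_X\cL$. Together with $d\Delta/\Delta\in\cL$ this shows that $\cM^\bullet$ is a complex. Since $p(E+B)\geq2mG$, we have inclusions of complexes
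\[\Omega_X^\bullet(\log E)(-pE-pB)\subseteq\Delta^{2m}\,\Omega_X^\bullet(\log E)\subseteq\cM^\bullet,\]
which are equalities on $U$.

Each $\cM^i$ is a direct sum of copies of $\cO_X$. As $\pi$ is a sequence of blow-ups with smooth centres, $H^0(X,\cO_X)=S$ and $H^j(X,\cO_X)=0$ for $j>0$. So the image of $\sigma$ in $\mathbb H^n(X,\cM^\bullet)$ is represented by an element of $H^0(X,\cM^n)=\Delta^{2m-1}S\,dx$. Restricting to $U$, we find $g\in S$ with $f=C(\Delta^{2m-1}g)$.

Now average over $W$. This replaces $g$ by its anti-invariant part, which lies in $\Delta R$. Hence $f\in C(\delta^mR)$.
\end{proof}

\subsection{Restricting the Cartier operator to a smaller ideal}
\begin{theorem}\label{shrink}
Let $m,b\geq1$ be integers. Suppose that $p\nmid d_im+j$ whenever $1\leq i\leq n$ and $1\leq j\leq e_i/b$. Then
\[C\big(\delta^mJ^-(1/b)\big)=J(m/p).\]
\end{theorem}
\begin{proof}
Take the Dunkl operators with parameter $k=m$, and define $\phi(u)=C(\delta^m\av(u))$ for $u\in S$. By \eqref{parts1},
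\[\phi(T_\xi u)=\av\big(C(\partial_\xi(\delta^mu))\big)=0.\]
So $\phi(v\,T_\xi u)=-\phi(u\,T_\xi v)$ by \eqref{parts2}. By Theorem \ref{norm} and our assumption, $\beta=\Delta_b(T)\Delta_b$ is a nonzero element of $\Fp$. For $v\in R$ we get
\[\beta\,C(\delta^mv)=\phi\big(v\cdot\Delta_b(T)\Delta_b\big)=\pm\,\phi\big(\Delta_b\cdot\Delta_b(T)v\big).\]
The right side lies in $C(\delta^m\av(\Delta_bS))$, which is contained in $C(\delta^mJ^-(1/b))$ by Lemma \ref{member}. So $C(\delta^mJ^-(1/b))=C(\delta^mR)$, and Theorem \ref{firstdigit} finishes the proof.
\end{proof}

\section{The $F$-jumping numbers}\label{Fjump}
For $2\leq d\leq h$ we always write
\[p=md+r\quad\text{with }0<r<d,\qquad\qquad d'=\lceil d/r\rceil.\]
Then $m\geq1$, and $r$ is coprime to $d$. If $r=1$ then $d'=d$, and otherwise $2\leq d'<d$. The numbers $\gamma_d$ of the introduction satisfy
\[\gamma_d=\frac{m+\gamma_{d'}}{p}\]
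in both cases. Since $1/d'\leq r/d$, with equality only for $r=1$, induction on $d$ gives
\begin{equation}\label{size}
\frac1d-\frac1p<\frac mp<\gamma_d\leq\frac1d,\qquad\text{and $\gamma_d=\frac1d$ only if }r=1.
\end{equation}

\begin{example}
We have $\gamma_2=\frac12$. If $p\equiv2\pmod3$, then $\gamma_3=\frac13-\frac1{6p}$. If $p\equiv3\pmod4$, then $\gamma_4=\frac14-\frac1{4p}$. If $p\equiv2\pmod{15}$, then $d=5$ has $d'=3$, and $\gamma_5=\frac15-\frac1{15p}-\frac1{6p^2}$.
\end{example}

\subsection{The upper bound}
\begin{proposition}\label{upper}
For $2\leq d\leq h$ we have $\tau_{\gamma_d}\subseteq J(1/d)$.
\end{proposition}
\begin{proof}
For $r=1$ this is in Lemma \ref{basic}. For $r>1$ we use induction on $d$. We have $1/d'\leq r/d<1/(d'-1)$, so the interval $(1/d',r/d]$ contains no unit fraction. By Lemma \ref{reduction} this gives $J(1/d')=J(r/d)$. Lemma \ref{basic} now yields
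\[\tau_{\gamma_d}=C(\delta^m\tau_{\gamma_{d'}})\subseteq C\big(\delta^mJ(r/d)\big)\subseteq J\big((m+r/d)/p\big)=J(1/d).\qedhere\]
\end{proof}

\subsection{The lower bound}
Call $d$ \emph{obstructed} if $p$ divides $d_im+j$ for some $i$ and some $j$ with $1\leq j\leq e_i/d'$. Call $d$ \emph{clear} if none of $d,d',(d')',\dots$ is obstructed.

\begin{lemma}\label{obstructed}
If $d$ is obstructed, then there are an index $i$ and an integer $t\geq1$ with
\[0<p\,(d_i-td)<rh.\]
In particular $d$ is not obstructed if $d=h$, if $r=1$, or if $p>h^2$.
\end{lemma}
\begin{proof}
Write $d_im+j=tp$. Multiplying by $d$ and using $md=p-r$ gives $p(d_i-td)=rd_i-jd$. We have $0<jd\leq e_id/d'\leq re_i<rd_i$, and $d_i\leq h$.
\end{proof}

\begin{proposition}\label{lower}
If $d$ is clear and $0\leq c<\gamma_d$, then $\tau_c\supseteq J^-(1/d)$.
\end{proposition}
\begin{proof}
Suppose that $c'\geq0$ satisfies $\tau_{c'}\supseteq J^-(1/d')$. As $d$ is not obstructed, Lemma \ref{basic} and Theorem \ref{shrink} give
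\begin{equation}\label{step}
\tau_{(m+c')/p}=C(\delta^m\tau_{c'})\supseteq C\big(\delta^mJ^-(1/d')\big)=J(m/p)\supseteq J^-(1/d).
\end{equation}
The last inclusion holds because $m/p<1/d$.

Let $r=1$, so that $d'=d$. Put $c_0=0$ and $c_{\ell+1}=(m+c_\ell)/p$. Since $\tau_0=R$, \eqref{step} shows that $\tau_{c_\ell}\supseteq J^-(1/d)$ for all $\ell$. The $c_\ell$ increase to $m/(p-1)=\gamma_d$, which proves the claim.

For $r>1$ we use induction on $d$. The ideals $\tau_c$ decrease with $c$, so we may assume that $c\geq m/p$. Then $c=(m+c')/p$ with $0\leq c'<\gamma_{d'}$. The number $d'$ is clear, so $\tau_{c'}\supseteq J^-(1/d')$, and \eqref{step} applies.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $p>h^2$. Then $\gamma_h<\gamma_{h-1}<\dots<\gamma_2=\frac12$, and for $0\leq\lambda\leq1$ we have
\[\tau(\delta^\lambda)=\begin{cases}
R&\text{if }\lambda<\frac12+\gamma_h,\\[2pt]
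J(1/d)&\text{if }\frac12+\gamma_d\leq\lambda<\frac12+\gamma_{d-1}\text{ and }3\leq d\leq h,\\[2pt]
\delta R&\text{if }\lambda=1.
\end{cases}\]
Here $J(1/d)$ is the reduction modulo $p$ of the multiplier ideal $\cJ(\delta^{\frac12+\frac1d})$. The $F$-jumping numbers of $\delta$ in $(0,1]$ are exactly the numbers $\frac12+\gamma_d$, where $d\geq2$ divides a degree of $W$.
\end{theorem}
\begin{proof}
For $3\leq d\leq h$ we have $\frac1{d-1}-\frac1d>\frac1p$, so the $\gamma_d$ are ordered as claimed by \eqref{size}. Every $d$ is clear by Lemma \ref{obstructed}. By Lemma \ref{reduction} we have $J^-(1/h)=R$, and $J^-(1/(d-1))=J(1/d)$ for $d\geq3$.

Proposition \ref{lower} now gives $\tau_c=R$ for $c<\gamma_h$. For $\gamma_d\leq c<\gamma_{d-1}$, Propositions \ref{lower} and \ref{upper} give
\[J(1/d)=J^-(1/(d-1))\subseteq\tau_c\subseteq\tau_{\gamma_d}\subseteq J(1/d).\]
The case $\lambda=1$ is immediate from the definition of test ideals. So at $\frac12+\gamma_d$ the test ideal passes from $J^-(1/d)$ to $J(1/d)$, and it is constant in between these points. The remaining claims follow from Lemma \ref{reduction} and \eqref{mult}.
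\end{proof}

The recursion $\frac1d-\gamma_d=\frac1p\big(\frac rd-\gamma_{d'}\big)$ shows that $\gamma_d$ is a polynomial in $1/p$ that depends only on the residue of $p$ modulo $d!$. This answers the question of Musta\c{t}\u{a}, Takagi and Watanabe for $\delta$, and does so for all of its $F$-jumping numbers.

\begin{example}
For the discriminant of the cubic and $p\equiv2\pmod 3$ we recover the well-known threshold $\frac56-\frac1{6p}$ of the cusp. For the quintic in characteristic $37$ we have $\gamma_5=(7+\frac13)/37$, and the $F$-jumping numbers in $(0,1]$ are
\[\tfrac{155}{222},\quad\tfrac34,\quad\tfrac56,\quad1.\]
The test ideals there are the reductions of the ideals of quintics with a root of multiplicity at least $5$, $4$, $3$ and $2$ respectively.
\end{example}

By Dirichlet's theorem, the following corollary proves the conjecture of Musta\c{t}\u{a} and Srinivas for $\delta$.

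\begin{corollary}\label{comparison}
Let $p>h$. Then $\tau(\delta^\lambda)$ is the reduction of $\cJ(\delta^\lambda)$ for all $\lambda\geq0$ if and only if $p\equiv1\pmod{d_i}$ for all $i$.
\end{corollary}
\begin{proof}
By \eqref{mult} and Lemma \ref{reduction}, we have to decide when $\tau_c=J(c)$ for all $0\leq c<\frac12$.

Suppose that $p\equiv1$ modulo all degrees. Let $d$ be the largest divisor of a degree with $c<1/d$. Then $J(c)=J^-(1/d)$. The number $d$ has $r=1$, so it is clear and $\gamma_d=1/d$. Proposition \ref{lower} and Lemma \ref{basic} give $J(c)\subseteq\tau_c\subseteq J(c)$.

Suppose instead that $p\not\equiv1\pmod d$ for a degree $d$. Then $c=\gamma_d$ is less than $1/d$ by \eqref{size}. Proposition \ref{upper} and Lemma \ref{reduction} give
\[\tau_c\subseteq J(1/d)\subsetneq J^-(1/d)\subseteq J(c).\qedhere\]
\end{proof}

\section{The exceptional types}\label{exc}
By Propositions \ref{upper} and \ref{lower}, the ideal $\tau_c$ first becomes proper at $c=\gamma_h$ as soon as $h$ is clear. By \eqref{test} we then have
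\begin{equation}\label{fpt}
\fpt(\delta)=\tfrac12+\gamma_h\qquad\text{and}\qquad\fpt(\Delta)=2\gamma_h.
\end{equation}
In the exceptional types this needs almost no restriction on $p$.

\begin{theorem}
Let $\Phi$ be of exceptional type and let $p>h$, with $p\neq23$ in type $E_7$. Then \eqref{fpt} holds. If $r$ is the residue of $p$ modulo $h$, then $\frac1h-\gamma_h$ equals $0$ for $r=1$ and $\frac{2r-h}{2hp}$ for $r>h/2$. In the remaining cases it is given by the following table.
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\Phi&p&\frac1h-\gamma_h\\\hline
F_4,\ E_6&5\bmod12&\frac1{12p}+\frac1{6p^2}\\
E_7&5\bmod36&\frac1{36p}\\
E_7&23\bmod36&\frac1{36p}+\frac1{4p^2}\\
E_7&7\bmod18&\frac1{18p}\\
E_8&7\bmod30&\frac1{30p}+\frac1{15p^2}\\
E_8&11\bmod30&\frac1{30p}+\frac1{6p^2}\\
E_8&13\bmod30&\frac1{10p}
\end{array}\]
\end{theorem}
\begin{proof}
The values follow from the recursion for $\gamma_h$. We check that $h$ is clear. By Lemma \ref{obstructed} only the terms $d\neq h$ of the sequence $h,h',\dots$ with $p\not\equiv1\pmod d$ matter. These are:
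\begin{itemize}
\item $d=3$ with remainder $2$, in types $F_4$, $E_6$ and $E_8$;
\item $d=5$ with remainder $2$, in type $E_8$;
\item $d=4$ with remainder $3$, in type $E_7$.
\end{itemize}
In each case no degree is congruent to $1$ modulo $d$, so $d_i-td\geq2$ in Lemma \ref{obstructed}. In the first two cases an obstruction would give $2p<2h$, which is false. In the third it would give $2p<54$. Together with $p>18$ and $p\equiv5\pmod{18}$ this forces $p=23$.
\end{proof}

\section{Outlook}
For $h<p<h^2$ we have proved Theorem \ref{firstdigit} and the upper bound in Proposition \ref{upper}, but the lower bound only for clear $d$. We do not know whether obstructed numbers really change the test ideals.

By \eqref{test}, Theorem \ref{main} determines the invariant part of the test ideals of the reflection arrangement. The other isotypic components remain to be found.

Finally, the crystallographic hypothesis is needed in Theorem \ref{charzero}. The discriminant $y^2-x^5$ of the dihedral group of order $10$ has the jumping number $\frac12+\frac25$. A version of Theorem \ref{main} for $H_3$ and $H_4$ will therefore have to allow for fractions that are not unit fractions.

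\end{document}
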